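\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\p}{\partial}
\newcommand{\la}{\label}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}

\begin{document}
\allowdisplaybreaks
\title{Bertrand theorem for arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All maximally superintegrable 3d Schr\"odinger operators with rotationally invariant potentials are found for a particle of arbitrary spin. The additional integral of motion has a scalar principal symbol and can be of any order. No condition is imposed on the potential at the origin or at infinity. For every nonzero spin there are exactly three such systems: the Coulomb problem, the isotropic oscillator, and Nikitin's multipole system with a generalized Laplace-Runge-Lenz vector.
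\end{abstract}
\maketitle

\section{Introduction}

Bertrand's theorem \cite{Ber} singles out the Kepler and oscillator potentials among all central fields of classical mechanics. Their quantum versions keep the hidden symmetry. For the Hydrogen atom it is generated by the Laplace-Runge-Lenz (LRL) vector, and its consequences were worked out by Pauli \cite{Pauli} and Fock \cite{Fock}. Both systems are maximally superintegrable, i.e., they have five independent integrals of motion.

In the search for other superintegrable systems the order of the integrals is usually fixed in advance, see the survey \cite{MPW}. This is a real restriction, since higher orders often produce new potentials with no classical analogue. For scalar central potentials in the plane the third order was treated in \cite{GW}. The absence of new radial potentials at any order was stated in \cite{EWY}, where it was checked up to order five.

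The first system with spin and an LRL vector was the planar model of Pron'ko and Stroganov \cite{PS}. In three dimensions, systems with spin-orbit interaction and integrals of order one or two were classified in \cite{WY,DWY,YTW}, and first order integrals for two spins in \cite{TY}. For spin $\frac12$ with dipole interaction the second order classification is due to Nikitin \cite{N1}. He then found a potential with an LRL vector for every spin $s$ \cite{N2}. Its multidimensional versions are discussed in \cite{N3,Q}.

The potentials of \cite{N2} were obtained by prescribing the form of the LRL vector. A rotationally invariant potential for spin $s$ contains $2s+1$ arbitrary functions, so there is much room for other systems, either with a different second order integral or with an integral of higher order. The determining equations grow with both the spin and the order, and they cannot be solved case by case.

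In the present paper this problem is solved for all spins and all orders at once. It turns out that the potential of \cite{N2} is the only spin dependent one.

The proof uses an X-ray transform of the first determining equation, semiclassical degeneracy conditions, and the poles of the scattering matrix in complex angular momentum. The last tool is needed because for $s\geq1$ there are further potentials which satisfy the semiclassical relation (\ref{alt}) below and nevertheless have no hidden symmetry.

\section{Superintegrable systems with arbitrary spin}

Let ${\bf S}$ be the spin $s$ matrices, $r=|{\bf x}|$ and ${\bf n}={\bf x}/r$. Let $\Lambda_\nu$ be the projector onto the eigenvalue $\nu=-s,\dots,s$ of ${\bf S}\cdot{\bf n}$, which we call the helicity. In units $\hbar=2m=1$ the general Hamiltonian with a potential commuting with ${\bf J}={\bf L}+{\bf S}$ is
\begin{gather}\la{H}H=p^2+V,\qquad V=\sum_\nu v_\nu(r)\Lambda_\nu.\end{gather}
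The functions $v_\nu$ are supposed to be real and smooth for $r>0$. We identify $V$ with the diagonal matrix $V(r)={\rm diag}(v_\nu(r))$.

An integral of motion is a matrix differential operator with smooth coefficients on ${\mathbb R}^3\setminus\{0\}$ which commutes with $H$. As in the definition of integrability for matrix operators \cite{ES}, we count the integrals whose principal symbols are scalar, i.e., proportional to the unit matrix. We call $H$ {\it maximally superintegrable} if it has five integrals with functionally independent scalar principal symbols.

Four of them are $H$ and $J_a$, with symbols $p^2$ and $L_a$. The principal symbol of any integral is annihilated by ${\bf p}\cdot\nabla_x$. Hence it is a Killing tensor, i.e., a polynomial in ${\bf p}$ and ${\bf L}$. It is functionally independent of $p^2$ and $L_a$ iff its Poisson bracket with ${\bf L}^2$ is nonzero. So maximal superintegrability means that there is an integral $K$ with a scalar principal symbol $k$ such that
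\begin{gather}\la{hid}\{k,{\bf L}^2\}\neq0.\end{gather}

{\bf Theorem.} {\it Hamiltonian (\ref{H}) is maximally superintegrable iff, up to an additive constant, $V$ is one of the potentials
\begin{gather}\la{scal}V=\frac\alpha r,\qquad V=\omega r^2,\\
\la{nik}V=\frac\alpha r\Lambda_0\quad(s\ \text{integer}),\qquad V=\frac\alpha r\sum_\nu\frac{\Lambda_\nu}\nu\quad(s\ \text{half integer}),\end{gather}
where $\alpha$ and $\omega$ are real constants.}

The sufficiency is known. Potentials (\ref{scal}) admit the usual LRL vector and the tensor $p_ap_b+\omega x_ax_b$. For potentials (\ref{nik}) the vector ${\bf p}\times{\bf J}-{\bf J}\times{\bf p}+2{\bf x}V$ commutes with $H$ \cite{N2}.

The condition on the symbol cannot be dropped. Let $s=1$, so that wave functions are vector fields, and let $V=\alpha(1-\Lambda_0)/r+v(r)\Lambda_0$ with an arbitrary function $v$. The map $\hat L:\phi\mapsto{\bf L}\phi$ intertwines the scalar Coulomb Hamiltonian with $H$. If $K_a$ is the scalar LRL vector, then $\hat LK_a\hat L^\dag$ commutes with $H$ but not with ${\bf J}^2$. Its symbol has rank one, and it acts on only one of the three partial waves.

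In the rest of the paper we suppose that $K$ exists and prove the necessity.

\section{Ladder operator}

The integrals of order at most $n$ form a finite dimensional representation of the rotation group, since their principal symbols are Killing tensors. The scalar symbols of integrals include $L_a$ and are closed under products, rotations and complex conjugation. So we may take $k$ to be a component of an irreducible tensor. We write this tensor as a harmonic polynomial $k(\boldsymbol\zeta)$ of degree $\ell$ in an auxiliary vector.

Any point of the phase space can be rotated into the plane $x_3=p_3=0$, where ${\bf L}^2$ generates rotations about the third axis. By (\ref{hid}), a component of some weight $m\neq0$ does not vanish on this plane. Conjugation allows us to take $m>0$. The highest component of the rank $m$ tensor $({\bf L}\cdot\nabla_\zeta)^{\ell-m}k(\boldsymbol\zeta)$ is then also nonzero on the plane.

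In this way we obtain an integral, again denoted by $K$ and of some order $n$, such that $[J_3,K]=mK$ and $[J_+,K]=0$. On the plane its scalar symbol equals $(p_1+\ri p_2)^mF(L_3,p^2)$ with a polynomial $F\neq0$.

This integral maps highest weight vectors with total momentum $j$ to those with $j+m$. Setting $\kappa=j+\frac12$ and separating variables as in Appendix A, we obtain
\begin{gather}\la{lad}H_{\kappa+m}A=AH_\kappa,\qquad H_\kappa=-\p_r^2+\frac{Q(\kappa)}{r^2}+V(r).\end{gather}
Here $Q$ is the tridiagonal matrix representing ${\bf L}^2$, and $A$ is a polynomial in $\kappa$ and $p_r=-\ri\p_r$ of total degree $n$. The part of $A$ of degree $n$ is the scalar
\begin{gather}\la{top}\sigma(r;\kappa,p_r)=\left(p_r+\frac{\ri\kappa}r\right)^mF\left(\kappa,p_r^2+\frac{\kappa^2}{r^2}\right).\end{gather}

Write $A=\sum A_q\p_r^q$. The coefficient of $\p_r^{q+1}$ in (\ref{lad}) expresses $A_q'$ via the $A_{q'}$ with $q'>q$. So $A$ is obtained from $V$ and $1/r$ by products, differentiations and quadratures. In particular, $A$ can be continued analytically together with $V$, and (\ref{top}) is preserved.

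On solutions of $H_\kappa\psi=E\psi$ the operator $A$ acts on the pair $(\psi,\psi')$ as a matrix $G(r)$, polynomial in $\kappa$ and $E$. Its determinant is a ratio of Wronskians and does not depend on $r$. The leading part of $\det G$ is $(\sigma(p_r)\sigma(-p_r))^{2s+1}$ with $p_r^2=E-\kappa^2/r^2$. Thus $\det G$ is a nonzero polynomial in $\kappa$ and $E$.

\section{Linear determining equation}

\subsection{Periods}

In this section $K$ is a formally selfadjoint integral satisfying (\ref{hid}). Let $k+k_{n-1}+W+\dots$ be its Weyl symbol, ordered by decreasing degree in ${\bf p}$. Since $k$ is scalar, the condition $[H,K]=0$ gives ${\bf p}\cdot\nabla_xk_{n-1}=0$ and
\begin{gather}\la{lin}2{\bf p}\cdot\nabla_xW=\nabla_pk\cdot\nabla_xV-\ri[V,k_{n-1}].\end{gather}
The coefficients of $W$ contain finitely many spherical harmonics. For fixed $k$ and $k_{n-1}$, equation (\ref{lin}) is therefore a linear system of ordinary differential equations in $r$ for the pair $(V,W)$, with rational coefficients. We consider all its complex solutions with diagonal $V(r)$.

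Take the line ${\bf x}=b{\bf e}_3+t{\bf e}_1$, ${\bf p}={\bf e}_1$. Along it $k_{n-1}$ is constant and $\nabla_pk$ is affine in $t$. The first component of $\nabla_pk$ is the constant $nk$. Hence
\[\nabla_pk={\bf\Omega}\times{\bf x}+P{\bf e}_3+P_1{\bf e}_1,\]
where $P$ and $P_1$ are real polynomials and ${\bf\Omega}$ is a real Laurent polynomial in $b$. We have $2bP=\pm\{k,{\bf L}^2\}$, so after a rotation of $K$ we can suppose $P\not\equiv0$. As $({\bf\Omega}\times{\bf x})\cdot\nabla V=-\ri[{\bf\Omega}\cdot{\bf S},V]$, equation (\ref{lin}) becomes
\[P\p_bV+\ri[B,V]=\p_t(2W-P_1V),\qquad B=k_{n-1}-{\bf\Omega}\cdot{\bf S}.\]

Let us integrate it over a contour in $t$ which is either closed, or ends at points where $(V,W)$ decays. The {\it period} $I(b)=\int Vdt$ then satisfies
\begin{gather}\la{lax}PI'+\ri[B,I]=0.\end{gather}
So {\it the eigenvalues of any period are constant}. For $b>0$ the matrix $B$ is Hermitian, and {\it the Hilbert-Schmidt norm of $I$ is constant as well}.

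We use contours formed by the two branches $t=\pm\sqrt{r^2-b^2}$ over a path $\cC$ which starts at $r=b$. Such a contour is closed if $\cC$ ends at $r=\pm b$. In the eigenbasis of $S_2$ the period is
\begin{gather}\la{per}I_{\mu\mu'}(b)=2\int_\cC T_{|\mu-\mu'|}\left(\frac br\right)V_{\mu\mu'}(r)\frac{r\,dr}{\sqrt{r^2-b^2}},\end{gather}
where $T_q$ are the Chebyshev polynomials. Note that $T_q(1)=1$.

If a solution has compact support in $r>0$, its period over $(b,\infty)$ vanishes for large $b$, and hence for all $b>0$. The Abel equation (\ref{per}) then gives $V=0$. So $W$ is a Killing tensor and vanishes too.

Any matrix over the Euclidean ring ${\mathbb C}(r)[\p_r]$ can be diagonalized by invertible row and column operations \cite{Jac}. A free unknown in the diagonal form of (\ref{lin}) would give compactly supported solutions. Therefore (\ref{lin}) is equivalent to a system $Z'=R(r)Z$ with a rational matrix $R$. Its solutions can be continued analytically along any path which avoids $0$ and a finite set $\Sigma$.

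\subsection{Local form of solutions}

Suppose that a point of $\Sigma\cup\{0,\infty\}$ is an irregular singular point. By the Hukuhara-Turrittin theorem \cite{Was} there is a solution which, in a narrow sector, is asymptotic to a decaying exponential times a power and a Puiseux series. The series for $V$ is nonzero, since otherwise $W$ would be a Killing tensor. Let $c\neq0$ be its leading coefficient.

Take $\cC$ to be the ray from $b$ to the singular point. The Laplace method gives $I(b)=\phi(b)(c+o(1))$ with a nonzero scalar $\phi(b)\to0$. Since $c$ is diagonal, $I(b)$ has a nonzero eigenvalue tending to zero. This contradicts (\ref{lax}), so all singular points are regular.

Now let $r_0\in\Sigma$ be nonzero, set $\rho=r-r_0$, and let $\cC$ go from $b$ around $r_0$ back to $b$. Holomorphic terms of $V$ do not contribute to (\ref{per}). To leading order, and up to a nonzero constant, a term $c\rho^a\ln^i\rho$ contributes
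\[c\,\p_a^i\left[\chi(a)(b-r_0)^{a+1/2}\right],\qquad\chi(a)=(e^{2\pi\ri a}-1)\frac{\Gamma(a+1)}{\Gamma(a+3/2)}.\]
The function $\chi$ is entire. Its zeros are simple and lie at $a=0,1,2,\dots$ and $a=-\frac32,-\frac52,\dots$. Using the local monodromy, we can treat each class of exponents modulo integers separately.

If the class is not half integer, the leading non-holomorphic term of $V$ gives an eigenvalue of $I$ which behaves as a power $a+\frac12\neq0$ of $b-r_0$, possibly times logarithms. So there are no such terms.

In the half integer class the terms without logarithms give holomorphic contributions. If logarithms occur, the monodromy provides a solution with $V=V_1\ln\rho+V_2$. Here $V_1$ and $V_2$ are free of logarithms, and $V_1\neq0$ belongs to a solution too. Let $a$ be the leading exponent of $V_1$. For $a\geq\frac12$ the period of $V_1$ has a nonzero eigenvalue tending to zero. For $a\leq-\frac12$ the period of $V$ has an unbounded eigenvalue. Both are impossible.

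Thus near any nonzero point every branch of $V$ has the form
\begin{gather}\la{loc}V=V_0(\rho)+\rho^{-1/2}V_1(\rho)\end{gather}
with $V_0$ holomorphic and $V_1$ meromorphic. Our potential is smooth for $r>0$. Applying (\ref{loc}) on both sides of each positive point of $\Sigma$, we see that it is analytic for $r>0$.

\section{Degeneracy conditions}\la{deg}

Further conditions follow from the semiclassical form of (\ref{lad}). Let a change of variables $r\to z$, $(\kappa,E)\to(\lambda,y)$, depending on a small parameter $\varepsilon$, reduce the radial equation to
\[h^2\psi_{zz}=U\psi,\qquad U=U_0+o(1),\]
where $h$ is a positive power of $\varepsilon$ and $U_0$ is diagonal. All quantities are formal series in real powers of $\varepsilon$, with exponents tending to $+\infty$ and coefficients holomorphic in $z,\lambda,y$.

In our applications $V$ contains no logarithms. The matrix $G$ may contain a logarithm, but adding a constant to it preserves (\ref{lad}) and $\det G$. So we can omit $\ln\varepsilon$, and $G$ becomes an invertible formal series too. A tilde denotes the substitution $\kappa\to\kappa+m$ at fixed $E$, which will shift $\lambda$ and $y$ by $o(1)$.

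Let $\xi^2$ be a diagonal entry of $U_0$, and let $\cN$ be the set of helicities at which it occurs. Take a closed contour on which $\xi$ is single valued and nonzero, and the other entries differ from $\xi^2$.

We use the formal splitting lemma \cite{Was}: a first order system whose leading matrix consists of blocks with disjoint spectra can be block diagonalized by a formal gauge transformation. The transformation is found by solving linear algebraic equations, so it is single valued. This gives a subsystem
\[\psi_z=Y\psi,\qquad Y=h^{-1}(\xi+o(1)),\]
of dimension $|\cN|$. The off-diagonal blocks of the transformed $G$ vanish, since their lowest coefficients would intertwine matrices with disjoint spectra. So there is an invertible block $g$ satisfying $g_z=\tilde Yg-gY$. We shall use three consequences.

(i) The action $\cW=\oint\Tr Y\,dz$ satisfies
\begin{gather}\la{act}\tilde\cW-\cW=\oint d\ln\det g\in2\pi\ri\,{\mathbb Z}.\end{gather}

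(ii) If the first non-scalar term of $Y$ is diagonal and is a negative power of $\varepsilon$, the splitting can be repeated. Then (\ref{act}) holds for each new block.

(iii) Let $Y=\xi/h+O(1)$, let the shift be $\lambda\to\lambda+mh$, and let $\oint\xi dz$ be affine in $\lambda$ and $y$ for the loops considered. Then the monodromy matrices of $Y-\xi/h$ are formal series. Up to constant factors they are simultaneously conjugate to their shifted versions. Note that the lowest coefficient of a shift invariant series does not depend on $\lambda$.

The blocks are computed by ordinary perturbation theory. Let $\cN'$ be the complement of $\cN$, and let the coupling between them be $hU_1+o(h)$. It is removed by a conjugation with a matrix $1+O(h)$, which adds
\begin{gather}\la{sec}h^2(U_1)_{\cN\cN'}(\xi^2-U_0)^{-1}(U_1)_{\cN'\cN}+o(h^2)\end{gather}
to the $\cN$ block of $U$. The derivatives of the conjugating matrix affect this block only at order $h^3$. Finally, the equation $h^2(Y_z+Y^2)=U$ shows that a small change $\delta U$ of the block changes $Y$ by $\delta U/(2h\xi)$ to leading order.

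\section{General form of the potential}

\subsection{Absence of singular points}

Suppose that $V_1\neq0$ in (\ref{loc}) for some branch of our potential. Let $c\rho^{-a}$ be the leading half integer term. The coefficients of $A$ are then series in $\rho^{1/2}$, polynomial in $\ln\rho$.

{\it The case $a<2$.} We show that the symbol must be invariant under reflection from the singular sphere. This idea is familiar for Calogero type singularities \cite{BV,Tan}.

Assign weight one to $\kappa$, $\p_r$ and $1/\rho$, and weight zero to $\ln\rho$. Consider (\ref{lad}) modulo operators with holomorphic coefficients. Let $A_*$ be the highest weight component of the non-holomorphic part of $A$. Commutation with $\p_r^2$ raises its weight by exactly two. All other terms of (\ref{lad}) raise it by less, since $\kappa^2/r_0^2$ cancels and $a<2$.

The holomorphic part of $A$ contributes terms of weight at most $n+a$. The top one is $[c\rho^{-a},\sigma_0]$ with $\sigma_0=\sigma(r_0;\kappa,p_r)$. Hence
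\[[p_r^2,A_*]+[c\rho^{-a},\sigma_0]=0.\]
There are no logarithms in $A_*$, since their top coefficient would commute with $p_r^2$. Let us denote $(-\ri\p_\rho)^i\rho^{-a}$ by $\eta^i$ for all integer $i$. Then $A_*$ is a polynomial in $\kappa,p_r,\eta^{\pm1}$, and
\[\left((p_r+\eta)^2-p_r^2\right)A_*=c\left(\sigma_0(p_r+\eta)-\sigma_0(p_r)\right).\]
Setting $\eta=-2p_r$ we find that $\sigma_0$ is even in $p_r$. This contradicts (\ref{top}), since $m>0$.

{\it The case $a>2$.} Set
\[r=r_0+\varepsilon z,\quad\kappa=\lambda\varepsilon^{-(a+1)/2},\quad E=\frac{\kappa^2}{r_0^2}+y\varepsilon^{-a},\quad h=\varepsilon^{a/2-1}.\]
For $c_\nu\neq0$ we have $\xi^2=c_\nu z^{-a}-2\lambda^2z/r_0^3-y$. Choose $\lambda\neq0$ and $y$ near values for which $z=1$ is a double zero, and take a small circle around it. Then $\oint dz/\xi\neq0$. The main effect of the shift is $\tilde y-y=-2m\lambda r_0^{-2}\varepsilon^{(a-1)/2}+\dots$. So
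\[\tilde\cW-\cW=\varepsilon^{1/2}\,\frac{|\cN|m\lambda}{r_0^2}\oint\frac{dz}\xi+o(\varepsilon^{1/2}),\]
which contradicts (\ref{act}).

Thus $V$ is holomorphic on the universal covering of ${\mathbb C}\setminus\{0\}$. Its branches span a finite dimensional space and have power growth at $0$ and $\infty$. Therefore $V$ is a finite sum of terms $c\,r^a\ln^ir$ with diagonal matrices $c$.

\subsection{Admissible powers}

Take $b>0$, and let $\cC$ go from $b$ to $-b$ in the upper half plane. We use the Mellin integral (cf.\ \cite{Cor})
\[\int_0^1\frac{z^{a+1}T_q(1/z)}{\sqrt{1-z^2}}dz=\frac{2^a\,\Gamma(\frac{a+q}2+1)\Gamma(\frac{a-q}2+1)}{\Gamma(a+2)}.\]
The two halves of the path give the factor $1-e^{\ri\pi(a-q)}$. So, up to a nowhere vanishing function of $a$, the term $cr^a$ contributes to (\ref{per})
\[b^{a+1}c_{\mu\mu'}\frac{\Gamma(\frac{a+q}2+1)}{\Gamma(\frac{q-a}2)\Gamma(a+2)},\qquad q=|\mu-\mu'|.\]
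Terms with logarithms contribute the derivatives of this expression in $a$. The fraction is an entire function of $a$. Its zeros are simple, and they lie at $a=q,q+2,\dots$ and at some integers $a\leq-2$.

The period must be bounded for $b>0$. This excludes all logarithms and leaves three kinds of terms $cr^a$:
\begin{itemize}
\item those with ${\rm Re}\,a=-1$;
\item those with an integer $a\leq-2$;
\item those with an integer $a\geq0$, where $c_{\mu\mu'}=0$ unless $a-|\mu-\mu'|$ is even and non-negative.
\end{itemize}
In the last case $c_\nu$ is a polynomial in $\nu$ of degree at most $a$ and of the same parity as $a$. In particular, the constant term of $V$ is scalar, and we omit it.

Consider the convex hull in ${\mathbb C}$ of zero and all the numbers $a+2$. Let $d+2\neq0$ be a vertex, corresponding to a term $cr^d$. Choose a real linear function $\phi$ on ${\mathbb C}$ which attains its maximum over the hull only at this vertex. The substitution
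\[r^a\to\varepsilon^{-\phi(a)}z^a,\quad h=\varepsilon^{\phi(d+2)/2},\quad\kappa=\lambda/h,\quad E=\varepsilon^{\phi(2)}y/h^2\]
respects products and differentiation. It gives $\xi^2=\lambda^2/z^2+c_\nu z^d-y$, and we choose $c_\nu\neq0$. By (\ref{act}), the integral $\oint\lambda dz/(z^2\xi)$ around two close turning points is constant.

This integral is $\ri$ times the angle between successive pericenters, so we arrive at Bertrand's calculation. After a normalization, the orbit equation for $w=1/z$ is $w''+w=w^{-d-1}$. The standard formula for anharmonic oscillations \cite{LL} gives the frequency
\[\sqrt{d+2}\left(1-\frac{(d+1)(d-2)}{24}\delta^2+\dots\right)\]
for oscillations of amplitude $\delta$ near $w=1$. This formal expansion is valid for complex $d$. Hence $d=-1$ or $d=2$, and
\begin{gather}\la{form}v_\nu=\frac{C_\nu}{r^2}+\frac{c_\nu}r+\beta\nu r+(\omega+\gamma\nu^2)r^2\end{gather}
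with real coefficients. The linear term can be present only together with the quadratic one. For $s\leq\frac12$ we set $\gamma=0$.

Let us show that $C=0$. The exponents of the radial equation at $r=0$ are $\frac12\pm\sqrt{q_i+1/4}$, where $q_i$ are the eigenvalues of $Q+C$. The entries of $G$ are polynomials in $r^{\pm1}$ and $\ln r$. So the set of exponents modulo integers is $m$-periodic in $\kappa$.

By (\ref{Qas}) these exponents are $\frac12\pm(\kappa+\mu)+O(1/\kappa)$ with $\mu=-s,\dots,s$. Along a progression with step $m$ the remainders take finitely many values modulo integers, so they vanish for large $\kappa$. Hence $Q+C$ is isospectral to $Q$. Comparing the traces of the first three powers of $Q+C-\kappa^2$ and $Q-\kappa^2$, and taking the coefficient of $\kappa^2$ in the third, we obtain
\[\sum C_\nu=0,\qquad\sum C_\nu^2=4\sum\nu^2C_\nu,\qquad\sum\left(s(s+1)-\nu^2\right)C_\nu=0.\]
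Thus $C=0$.

\section{Potentials growing at infinity}

Suppose that the numbers $\omega_\nu=\omega+\gamma\nu^2$ are not all zero. If $\gamma=0$, set $\nu_0=s$. Otherwise let $\nu_0$ be the largest or the smallest value of $|\nu|$, chosen so that $\omega_{\nu_0}\neq0$. A complex rescaling of $r$ makes $\omega_{\nu_0}=1$ and multiplies $\beta$ and $c$ by constants.

With $r=h^{-1/2}z$, $\kappa=\lambda/h$, $E=y/h$ and $\Phi=-S_1$ we have
\[U=\frac{\lambda^2}{z^2}+\omega_\nu z^2-y+h^{1/2}\beta\nu z+h\frac{2\lambda\Phi}{z^2}+h^{3/2}\frac cz+O(h^2).\]
We take $\xi^2=\lambda^2/z^2+z^2-y$ and the loop corresponding to one radial oscillation. The integral $\oint\xi dz$ is linear in $\lambda$ and $y$. For any function $f$, the integral $\oint f(z)dz/\xi$ is a fixed multiple of the time average $\langle f\rangle$ over the oscillator ellipse.

\subsection{Linear and quadrupole terms}

Let $\beta\nu_0\neq0$. By (ii) the helicity $\nu_0$ splits off, and the order $h^{1/2}$ in (\ref{act}) says that $\langle z\rangle$ does not depend on $\lambda$. But $\langle z\rangle^2\leq\langle z^2\rangle=y/2$, with equality only for the circular orbit. Hence $\beta\nu_0=0$.

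Let $\gamma\neq0$, so that $\cN=\{\pm\nu_0\}$. The term (\ref{sec}) equals $h^2\lambda^2D/z^6$ with
\[D=4\Phi_{\cN\cN'}(1-\omega_\nu)^{-1}\Phi_{\cN'\cN}.\]
All differences $1-\omega_\nu$ on $\cN'$ have the same sign, so $\Tr D\neq0$. The action is
\[\cW=\cW_0+h^{1/2}\oint\frac{\Tr c_{\cN\cN}}{2z\xi}dz+h\Tr D\oint\frac{\lambda^2dz}{2z^6\xi}+O(h^{3/2}),\]
where $\cW_0$ is the action of $-\p_r^2+Q_{\cN\cN}/r^2+r^2$.

This operator is a direct sum of scalar oscillators. In the variable $z^2$ the action $\cW_0$ is the sum of the residues at zero and at infinity. The first does not depend on $E$, and the second does not depend on $\kappa$. So $\tilde\cW_0-\cW_0$ does not depend on $y$.

The last integral in $\cW$ is a nonzero multiple of $(3y^2-4\lambda^2)/\lambda^3$. Therefore the term of order $h^2$ in $\tilde\cW-\cW$ depends on $y$, contrary to (\ref{act}). Thus $\gamma=0$. Then $\nu_0=s$, and the linear term is absent too.

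\subsection{Coulomb term}

It remains to consider $V=r^2+c/r$. The radial equation has a full set of formal solutions at infinity without logarithms. Since $G$ maps formal solutions to formal solutions, it is a Laurent polynomial in $r$. So we may use any loops on the curve $(z,\xi)$.

Let us parametrize the ellipse by
\[z_\pm=ze^{\pm\ri\varphi}=d_1e^{\pm\ri\tau}+d_2e^{\mp\ri\tau},\qquad\lambda=d_1^2-d_2^2,\quad y=2(d_1^2+d_2^2).\]
Up to scalar terms, $Ydz=-\ri\left(\Phi\,d\varphi+h^{1/2}c\,d\tau/2z\right)+O(h)$. Consider a loop along which $\varphi$ changes by a multiple of $2\pi$. Its monodromy is a scalar times $1-\frac\ri2h^{1/2}M+O(h)$, where
\[M=\oint c(\varphi)\frac{d\tau}z,\qquad c(\varphi)=e^{\ri\varphi\Phi}ce^{-\ri\varphi\Phi}=\sum_qc^{(q)}e^{\ri q\varphi}.\]
By (iii), $\Tr(M_1M_2)$ does not depend on $\lambda$ for any two such loops. The even and odd $q$ correspond to the parts of $c$ which are even and odd in $\nu$.

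First take both loops to be the whole ellipse. The odd $q$ cancel. As $\lambda\to0$ the integral $\oint d\tau/z$ diverges, while $\oint|\sin\varphi|d\tau/z$ stays bounded. So $M=c_{\rm even}\oint d\tau/z+O(1)$. Since $c$ is a multiple of a real matrix, $\Tr M^2$ is unbounded unless $c_{\rm even}=0$.

For odd $c$ the integrand
\[c(\varphi)/z=\sum_qc^{(q)}z_+^{(q-1)/2}z_-^{-(q+1)/2}\]
is meromorphic in $\tau$. Take the loops going twice around a zero of $z_-$ and twice around the complex conjugate zero of $z_+$. Then $\Tr(M_1M_2)$ is a nonzero constant multiple of
\[\sum_{q>0}\|c^{(q)}\|^2|R_q|^2,\qquad R_q={\rm Res}\ z_+^{(q-1)/2}z_-^{-(q+1)/2}d\tau.\]
Substitute $e^{\ri\tau}=w\sqrt{d_1/d_2}$ and let $d_2\to0$ at fixed $y$. The leading term of $R_q$ is a nonzero multiple of
\[d_2^{-q/2}\,\underset{w=\ri}{\rm Res}\ \frac{w^{q-1}dw}{(1+w^2)^{(q+1)/2}}.\]
The last residue is proportional to $\binom{q/2-1}{(q-1)/2}\neq0$. So the sum is unbounded unless $c=0$.

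Thus the only growing potential is $V=\omega r^2$.

\section{Potentials inverse in radius}

Now let $V=c/r$. For $E>0$ the formal solutions at infinity have the leading terms $\exp(\pm\ri\sqrt Er)r^{\mp\ri\eta c_\nu}$ with $\eta=1/(2\sqrt E)$, and they contain no logarithms. So $G$ is again a Laurent polynomial in $r$.

\subsection{Relation between neighboring helicities}

Set $r=z/h^2$, $\kappa=\lambda/h$ and $E=h^2y$. Let $c_*$ be any of the values $c_\nu$, possibly zero. Then $\xi^2=\lambda^2/z^2+c_*/z-y$, and we take a small circle around $z=0$. By (\ref{sec}) and (\ref{Qas}), to the required order the $\cN$ block is described by the operator
\[-\p_r^2+\frac{(\kappa+\Phi_*)^2-\frac14}{r^2}+\frac{c_*}r+\frac X{r^2}+\frac{\kappa^2D}{r^3}.\]
Here $\Phi_*=\Phi_{\cN\cN}$, and
\[X=s(s+1)-2\nu^2-\Phi_*^2,\qquad D=4\Phi_{\cN\cN'}(c_*-c)^{-1}\Phi_{\cN'\cN}\]
are real symmetric matrices.

Without $X$ and $D$ this operator is a sum of scalar ones, and the monodromy is $-e^{2\pi\ri(\kappa+\Phi_*)}$. Introduce the angle $\varphi$ by $\ri\,d\varphi=\lambda dz/(z^2\xi)$. It increases by $2\pi$ along the loop, and
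\[\frac1z=-\frac{c_*}{2\lambda^2}+\epsilon\cos\varphi,\qquad\lambda^2\epsilon^2=y+\frac{c_*^2}{4\lambda^2}.\]
The matrices $X$ and $D$ add $\ri h(X+\lambda^2D/z)d\varphi/2\lambda$ to $Ydz$.

Let a subscript $q$ denote the part of a matrix which changes the eigenvalue of $\Phi_*$ by $q$. We average over $\varphi$ and block diagonalize with respect to $e^{2\pi\ri\Phi_*}$. The monodromy is then conjugate to $-e^{2\pi\ri(\kappa+\Phi_*)}\exp(2\pi\ri hM+O(h^2))$, where
\[M=\frac1{2\lambda}\left(X-\frac{c_*}2D\right)_0+\frac{\lambda\epsilon}4(D_1+D_{-1}).\]
By (iii) the quantity
\[\Tr M^2=\frac1{4\lambda^2}\left\|\left(X-\frac{c_*}2D\right)_0\right\|^2+\frac18\left(y+\frac{c_*^2}{4\lambda^2}\right)\|D_1\|^2\]
does not depend on $\lambda$. Hence $(X-c_*D/2)_0=0$.

Let $\nu_1\leq\nu\leq\nu_2$ be a maximal interval on which $c_\nu=c_*$. Its projector commutes with $\Phi_*$, so the trace of $X-c_*D/2$ over this interval vanishes. With $s_\nu^2=(s-\nu)(s+\nu+1)$ we have
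\[(\Phi^2)_{\nu\nu}=\frac{s(s+1)-\nu^2}2,\qquad s(s+1)-3\nu^2=\left(\nu+\tfrac12\right)s_\nu^2-\left(\nu-\tfrac12\right)s_{\nu-1}^2.\]
So the trace telescopes to $\frac14(\delta_{\nu_2}-\delta_{\nu_1-1})$, where
\[\delta_\nu=s_\nu^2\left(2\nu+1-\frac{c_\nu+c_{\nu+1}}{c_\nu-c_{\nu+1}}\right),\qquad\delta_s=\delta_{-s-1}=0.\]
Going along the intervals we find that $\delta_\nu=0$ at every jump of $c$. Thus for each $\nu$
\begin{gather}\la{alt}c_{\nu+1}=c_\nu\qquad\text{or}\qquad(\nu+1)c_{\nu+1}=\nu c_\nu.\end{gather}

If the first relation holds for all $\nu$, we have the Coulomb potential. If the second one does, we have (\ref{nik}). It remains to exclude their mixtures.

\subsection{Invariants of the scattering matrix}

Let $\cS(\kappa,\eta)$ be the radial scattering matrix. The order of the pole of $G$ at $r=0$ is bounded independently of $\kappa$. So for large $\kappa$ the matrix $G$ maps regular solutions to regular ones. On incoming and outgoing waves it acts by matrices $g_\mp$ which commute with $c$, since it preserves the classes of the exponents $\ri\eta c_\nu$ modulo integers.

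Hence $\cS(\kappa+m)=g_+\cS(\kappa)g_-^{-1}$ for generic $\eta$. For any function $f=f(c)$, the trace $\Tr[f,\cS^{-1}f\cS]^2$ is therefore $m$-periodic in $\kappa$.

According to Appendix B, $\cS=\cS_0(1+\ri\eta\cB+O(\eta^2))$, where $\cS_0$ is the reflection $\nu\to-\nu$ up to a sign. The coefficient of $-\eta^2$ in our trace is
\begin{gather}\la{inv}{\cal T}(\kappa)=\sum_{\nu,\nu'}(f_\nu-f_{\nu'})^2(f_{-\nu}-f_{-\nu'})^2\,\cB_{\nu\nu'}\cB_{\nu'\nu}.\end{gather}
Let $\Pi_l$ be the projector onto the eigenvalue $l(l+1)$ of $Q$, and let $\Psi=\Gamma'/\Gamma$. Up to a diagonal matrix, which drops out of (\ref{inv}),
\begin{gather}\la{born}\cB=\sum_{l,l'}\tau_{ll'}\Pi_lc\,\Pi_{l'},\qquad
\tau_{ll'}=\begin{cases}2\Psi\left(\frac{l+l'}2+1\right)+2\Psi\left(\frac{|l-l'|+1}2\right),&l-l'\ \text{even},\\-\ri\pi\,{\rm sign}(l-l'),&l-l'\ \text{odd}.\end{cases}\end{gather}

Subtracting $2\Psi(j+s+1)$ in the first line changes $\cB$ by a diagonal matrix and makes all $\tau_{ll'}$ rational in $\kappa$. So ${\cal T}$ is a rational function. Being periodic, it is constant and {\it has no poles}, even at unphysical values of $\kappa$.

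\subsection{Exclusion of the mixed potentials}

By (\ref{alt}), each step away from the central helicity either repeats $c_\nu$ or multiplies it by $|\nu|/(|\nu|+1)$. For half integer spin we also have $c_{-1/2}=\pm c_{1/2}$. If the central value $c_0$ or $c_{1/2}$ is zero, then $c=0$. Otherwise we can take it to be positive, since (\ref{inv}) is even in $\cB$. For $s\leq\frac12$ there is nothing more to prove, so let $s\geq1$.

{\it First case: $s$ is integer, or $c_{-1/2}=c_{1/2}$.} Here $c_\nu$ is non-negative and does not increase away from the center. If $c_s+c_{-s}=0$, then $s$ is integer and $c_{\pm1}=0$, which gives (\ref{nik}). Suppose that $c_s+c_{-s}>0$ and $c$ is not constant. Take $f=c$ and $j=s-1+\delta$ with $\delta\to+0$.

At $\delta=0$ we have $l=-1,0,1,\dots$, and all $\Pi_l$ are holomorphic in $\sqrt\delta$ (see Appendix A). The only singular coefficient in (\ref{born}) is the one with $l=l'=-1$. Let $e$ be the corresponding unit eigenvector. By (\ref{u}), $e_{\pm s}\to1/\sqrt2$, while the ratios $e_\nu/\sqrt\delta$ have positive limits for $|\nu|<s$. Therefore
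\[\cB=-\frac{c_s+c_{-s}+O(\delta)}\delta\,ee^T+O(1).\]

If $c_s\neq c_{-s}$, the terms of (\ref{inv}) with $\nu=-\nu'=\pm s$ have a double pole, and all other terms are $O(1/\delta)$. If $c_s=c_{-s}$, these terms are absent. The terms with exactly one index equal to $\pm s$ then have simple poles with non-negative residues, and the residue is positive when the other index is central. In both cases ${\cal T}$ has a pole, which is impossible.

{\it Second case: $c_{-1/2}=-c_{1/2}$.} Here $s\geq\frac32$ and ${\rm sign}\,c_\nu={\rm sign}\,\nu$. Take $f={\rm sign}\,c$ and $j=s-\frac32+\delta$. At $\delta=0$ we have $l=-\frac32,-\frac12,\frac12,\dots$, and we label the projectors by these values.

The eigenvalues with $l=-\frac32$ and $l=\frac12$ collide and form a Jordan block. Its eigenvector is the vector $u$ of (\ref{u}), and $u^Tu=0$. The projectors $\Pi_{-3/2}$ and $\Pi_{1/2}$ have simple poles with opposite residues proportional to $uu^T$. The other projectors are regular. In particular, $\Pi_{-1/2}$ is proportional to $\hat u\hat u^T$ with $\hat u_\nu=\nu u_\nu$.

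The terms of (\ref{born}) with even $l-l'$ have a regular sum. Indeed, at $\delta=0$ we have $\tau_{-3/2,l'}=\tau_{1/2,l'}$ for all $l'$ of this parity. In addition,
\[\tau_{-3/2,-3/2}-2\tau_{-3/2,1/2}+\tau_{1/2,1/2}=\frac2{\frac12-\delta}+\frac2{\frac12+\delta}-8=O(\delta^2).\]
In the terms with odd $l-l'$ the two residues cancel, unless the other index equals $-\frac12$. Hence
\[\cB=\frac{\rm const}\delta\,(u^Tc\,\hat u)(u\hat u^T-\hat uu^T)+O(1)\]
with a nonzero constant.

By (\ref{u}), the numbers $u_\nu^2=u_{-\nu}^2$ are positive for $|\nu|<s$. The equality $u^Tu=0$ gives $\sum_{\nu>0}u_\nu^2=0$. So the coefficient of $\delta^{-2}$ in (\ref{inv}) is a nonzero multiple of
\[(u^Tc\,\hat u)^2\sum_{\nu>0>\nu'}u_\nu^2u_{\nu'}^2(\nu-\nu')^2=2(u^Tc\,\hat u)^2\Big(\sum_{0<\nu<s}(\nu-s)u_\nu^2\Big)^2.\]
The last factor is positive. Therefore
\[0=u^Tc\,\hat u=\sum_{0<\nu<s}u_\nu^2\left(\nu(c_\nu-c_{-\nu})-s(c_s-c_{-s})\right).\]

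According to (\ref{alt}), the positive numbers $\nu c_\nu$ do not decrease away from the center, and they increase exactly where a value of $c$ is repeated. So the sum can vanish only if there are no repetitions, i.e., $c_\nu=\alpha/\nu$. This completes the proof of the theorem.

\section{Discussion}

We have found all maximally superintegrable Hamiltonians of the form (\ref{H}). For each $s>0$ there is exactly one spin dependent potential, up to a coupling constant and an additive constant. It is the potential obtained in \cite{N2} from a prescribed LRL vector. Thus that ansatz loses no systems, and an additional scalar-symbol integral of any order implies one of the second order.

The Coulomb problem and the oscillator behave differently in the presence of spin. The first has a multipole partner for every $s>0$. The second has none: any spin dependent rotationally invariant potential added to it destroys maximal superintegrability.

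The irreducibility of the spin matrices was used in an essential way. It makes $V(r)$ diagonal, so that the leading coefficient at a complex singular point cannot be nilpotent. Reducible representations, such as the two-spin systems of \cite{TY}, are not covered by the theorem. The same is true for spin-orbit interactions and curved spaces. The example in section II shows that integrals with degenerate matrix symbols admit potentials with arbitrary functions, and their classification for $s\geq1$ is a separate problem.

\appendix
\section{Spherical harmonics and radial matrices}

Away from the third axis, the solutions of $J_3\psi=j\psi$, $J_+\psi=0$ are
\[\psi=\frac{(n_1+\ri n_2)^j}r\sum_\nu\psi_\nu(r)\cot^\nu\frac\theta2\ e^{-\ri\varphi S_3}e^{-\ri\theta S_2}|\nu\rangle,\]
where $S_3|\nu\rangle=\nu|\nu\rangle$. Let us apply the integral $K$ of section III and set $\theta=\pi/2$. Each angular derivative gives at most one factor $j$. To leading order the momentum has the radial component $p_r$, the azimuthal component $j/r$, and $p_3=0$. This proves the polynomiality of $A$ and formula (\ref{top}).

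The operator ${\bf L}^2={\bf J}^2-2{\bf J}\cdot{\bf S}+{\bf S}^2$ acts by a tridiagonal matrix $Q$, whose off-diagonal entries are linear in $\kappa$. A diagonal conjugation, which does not change $V$, makes it symmetric:
\[Q_{\nu\nu}=\kappa^2+s(s+1)-\tfrac14-2\nu^2,\qquad Q_{\nu,\nu+1}=-s_\nu\sqrt{\kappa^2-(\nu+\tfrac12)^2}.\]
We use the symmetric form in all semiclassical and scattering calculations. For large $\kappa$
\begin{gather}\la{Qas}Q=\kappa^2+2\kappa\Phi+s(s+1)-\tfrac14-2\nu^2+O(1/\kappa),\qquad\Phi=-S_1.\end{gather}

The eigenvalues of $Q$ are $l(l+1)$ with $l=j-s+i$, $i=0,\dots,2s$. The $i$-th eigenvector has parity $(-1)^i$ under the reflection $\nu\to-\nu$. Direct substitution shows that the first two eigenvectors are $u$ and $\hat u$, where
\begin{gather}\la{u}u_\nu^2=\frac{\Gamma(j+\nu+1)\Gamma(j-\nu+1)}{(s+\nu)!\,(s-\nu)!},\qquad\hat u_\nu=\nu u_\nu.\end{gather}

Two eigenvalues of the same parity coincide only if $l+l'=-1$ with even $l-l'$, which requires half integer $l$. So at $j=s-1$ the projectors are holomorphic functions of the matrix entries. At $j=s-\frac32$ and half integer $s$ no off-diagonal entry vanishes. Each eigenvalue then has only one eigenvector, and the double eigenvalue gives a Jordan block.

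\section{Some calculation details for the scattering matrix}

After the change $r\to r/\sqrt E$ the radial equation becomes
\[-\psi''+\frac Q{r^2}\psi+\frac{2\eta c}r\psi=\psi.\]
Its regular solutions behave at infinity as $e^{\ri\vartheta}\cS a-e^{-\ri\vartheta}a$, where $\vartheta=r-\eta c\ln2r$ and $a$ is a constant vector. The matrix $\cS$ is analytic near $\eta=0$. At $\eta=0$ it equals $\cS_0=\sum(-1)^l\Pi_l$, which is the reflection $\nu\to-\nu$ up to a sign.

Cutting the potential off at a large radius $R$ multiplies $\cS$ on both sides by diagonal phases, up to terms vanishing as $R\to\infty$. So, modulo a diagonal matrix, the first Born approximation gives $\cB$ as the limit of
\[-2\pi\sum_{l,l'}\ri^{\,l-l'}\Pi_lc\,\Pi_{l'}\int_0^RJ_{l+1/2}(r)J_{l'+1/2}(r)dr.\]
We use the Weber-Schafheitlin integral \cite{Wat}. For $q=l-l'$ and $0<\theta<1$,
\[\int_0^\infty J_{l+1/2}J_{l'+1/2}\frac{dr}{r^\theta}=\frac{\Gamma(\theta)\,\Gamma(\frac{l+l'-\theta}2+1)}{2^\theta\,\Gamma(\frac{1+\theta+q}2)\Gamma(\frac{1+\theta-q}2)\Gamma(\frac{l+l'+\theta}2+1)}.\]

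For odd $q$ its limit as $\theta\to0$ is $\frac12\sin(\pi|q|/2)$. For even $q$ it equals
\[\frac{(-1)^{q/2}}\pi\left(\frac1\theta+{\rm const}-\Psi\left(\frac{l+l'}2+1\right)-\Psi\left(\frac{|q|+1}2\right)\right)+O(\theta),\]
where the constant does not depend on $l$ and $l'$. With the cutoff, $1/\theta$ is replaced by $\ln R$. The terms independent of $l$ and $l'$ multiply
\[\sum_{q\ {\rm even}}\Pi_lc\,\Pi_{l'}={\rm diag}\left(\frac{c_\nu+c_{-\nu}}2\right),\]
which is diagonal. This gives (\ref{born}).

\end{document}
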